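# Triangulations of high minimum degree by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi found algebraic equations for the generating functions of loopless planar triangulations whose vertices off the root edge have degree at least 3, 4 or 5. We give one short proof of all three. Each equation says that an explicit polynomial of degree at most five has a multiple root. The method also counts the triangulations in which every vertex has degree at least 5, a case Bernardi left open.

## 1. Introduction

Maps are planar and may have multiple edges. A map is *rooted* by choosing an oriented edge; the face on its right is the *root face*, and the other faces are *inner*. A *triangulation* is a loopless map whose faces all have degree 3. These are the non-separable triangulations of [1], because a cut vertex would occur twice on some face and force a loop.

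Give a triangulation with $n+2$ vertices, hence $3n$ edges, the weight $t^n$. Let $L_d(t)$ count the rooted triangulations in which every vertex not on the root edge has degree at least $d$. Let $L_d^*(t)$ count those in which every vertex has degree at least $d$. As in [1], write $G,H,K$ for $L_3,L_4,L_5$, and likewise $G^*,H^*,K^*$.

### Previous results

Gao and Wormald [7] found $G^*$ by substitution, and also counted simple triangulations of minimum degree at least 4. Bernardi [1, Theorems 4–8] found cubic equations for $G$ and $H$ and a sextic equation for $K$, and expressed $G^*,H^*$ in terms of $G,H$.

His proof for $K$ is the only one I know. It uses about a dozen auxiliary families to derive a cubic equation with a catalytic variable and two unknown univariate series. It then applies the method of Bousquet-Mélou and Jehanne [3] and a heavy elimination in a system of six equations. He notes that substitution works for $d=4$, that he does not see how to apply it for $d=5$, and that he found no equation for $K^*$.

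### Results

Define $a,b,c$ by the following table.

| $d$ | $a$ | $b$ | $c$ |
|---|---|---|---|
| 3 | $1+t$ | $1$ | $0$ |
| 4 | $1+t-t^2$ | $1-t$ | $0$ |
| 5 | $\dfrac{1+2t-2t^2+2t^3+t^4-t^5}{1+t}$ | $\dfrac{1+2t^2-t^3-t^4}{1+t}$ | $-\dfrac{t(1-t)}{1+t}$ |

Put $p=tb^2$, $q=tc$ and
$$Q(x,D)=(1-3qx^2)(D-2x+ax^2-2qx^3)-px^4 .$$

**Theorem 1.** *For $d=3,4,5$, the polynomial $Q(x,1+L_d)$ has a multiple root in $x$. Consequently,*
$$16t^2G^3+8t(t^2+8t+1)G^2+(t^4+20t^3+50t^2-16t+1)G+t^2(t^2+11t-1)=0,\tag{1}$$
$$\begin{aligned}&16t^2(t-1)^4H^3+8t(t-1)^2(t^4+4t^3-13t^2+8t+1)H^2\\&\quad+(t^8+12t^7-14t^6-84t^5+207t^4-192t^3+86t^2-16t+1)H\\&\quad+t^4(t-1)(t^3+5t^2-8t+1)=0,\end{aligned}\tag{2}$$
*and, with the values for $d=5$,*
$$P(t,K)=0,\qquad\text{where}\quad P(t,Y)=-\frac{(1+t)^{10}}{16t^3}\operatorname{disc}_xQ(x,1+Y).\tag{3}$$
*Here $P$ is a polynomial in $t$ and $Y$, of degree 6 in $Y$, with leading coefficient $3^{10}t^{15}(t+1)(t-1)^9$. Each of the three equations has exactly one solution that is a power series in $t$.*

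This is Bernardi's main theorem. His table of coefficients for the sextic is replaced by the closed form (3); the appendix compares the two.

**What is new** is the proof, the closed form (3), and an algebraic expression for $K^*$ (Theorem 5).

The proof has two steps. We apply inclusion–exclusion to the vertices of small degree and erase the marked vertices, which leaves faces of degree at most 4. We then count loopless maps with such faces, with no condition on vertex degrees. No enumerative result is assumed, and no computer elimination is needed.

The first step is in the spirit of the Goulden–Jackson cluster method [8]. The second is classical. It uses Tutte's root-edge deletion [9] and the Zhukovsky form of the one-matrix-model solution [4, 6], with a linear term in the potential to cancel loops. Loopless maps are also counted by face degrees in [2]. We prove both steps in full.

## 2. Erasing vertices of small degree

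Each face of a triangulation has three distinct vertices, so two parallel edges never lie on a common face. This gives:

> $(\ast)$ Each vertex of a 2-cycle has at least one further edge on each side of the cycle.

For $n\ge2$, let $B_n$ be the bipyramid, made of an $n$-cycle (the *equator*) joined to two *poles*. Thus $B_4$ is the octahedron.

A *colouring* of a triangulation makes each vertex black or white, with **every black vertex of degree at most 4**. An edge or face is called black if all its vertices are black, and white if all are white. A *cluster* is a connected component of the subgraph induced by the black vertices. The colouring is *closed* if it has no white edge.

Cut the sphere along all white edges and call the pieces *tiles*. The *perimeter* of a tile is its number of boundary sides; one white edge may supply two of them. A tile has perimeter 0 exactly when the colouring is closed.

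A white face is a tile by itself. Every other tile consists of all the faces that meet one cluster. Indeed, the black vertices of a face are pairwise adjacent, and no edge at a black vertex is cut.

Consider the following loopless triangulated discs, with inner vertices black and boundary vertices white.

* The **empty triangle**.
* The **wheel** with one inner vertex, of degree $i\in\{2,3,4\}$. Its perimeter is $i$.
* The **strips**. Take a path with at least one edge. Join all its vertices to one new vertex on its left and one on its right. At each end of the path, either identify the two boundary edges or fill the angle between them with one or two triangles. The ends then have degrees $i,j\in\{2,3,4\}$, and the other path vertices have degree 4. The perimeter is $i+j-4$, which we require to be at least 2.
* Three **sporadic discs**: $O$, the octahedron minus a face; $O'$, the octahedron slit open along an edge; and $B'$, the bipyramid $B_3$ slit open along an edge at a pole. Their perimeters are $3,2,2$.

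**Lemma 2.** *If a colouring is not closed, all its tiles are in this list. A closed colouring is of one of the following types:*

1. *$B_n$ with black equator and white poles;*
2. *the sphere given by the strip construction with $i=j=2$;*
3. *the triangle, the tetrahedron, $B_2$, $B_3$ or $B_4$, with a black face.*

*Proof.* Consider the tile of a cluster $C$.

**Case 1: $C$ contains no black face.** No two black edges are consecutive around a vertex of $C$. So each vertex of $C$ has at most two black edges. If it has two, its degree is 4 and they are opposite. Hence $C$ is a single vertex, a path or a cycle. A single vertex gives a wheel.

Otherwise each edge of $C$ has a face on its left and one on its right. These faces are all distinct, since no face has two black edges. Consecutive left faces share an edge, as do consecutive right faces. A cycle therefore gives type 1. For a path, an end of degree $i$ lies on $i-2$ further faces, each with just one black vertex, so we obtain the strip construction. Perimeter 0 gives type 2, and perimeter 1 would be a loop.

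**Case 2: $C$ contains a black face $uvw$.** Suppose first that two of $u,v,w$ lie on a 2-cycle. By $(\ast)$, both have exactly one further edge on each side of it. Each side then consists of two faces around a vertex of degree 2. So the map is $B_2$, and we are in type 3.

Now let $u,v,w$ be pairwise joined by single edges. If a second face contains all three, the map is the triangle, again of type 3. Otherwise the faces meeting $\{u,v,w\}$ are:

* the face $uvw$;
* the three distinct faces across its edges;
* one more face at each of $u,v,w$ that has degree 4, containing neither of the other two.

Glue these faces along the edges incident with $u,v,w$. The perimeter of the result is the number of vertices of degree 4 among $u,v,w$. Perimeter 0 gives the tetrahedron, 1 would be a loop, 2 gives $B'$, and 3 gives $O$.

Suppose we have obtained $O$ and one of its three boundary vertices is black. That vertex already has four distinct edges, so its two boundary edges lie on a common face outside $O$. Adding this face turns $O$ into $O'$, still with all inner vertices black.

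If all boundary vertices of the disc are now white, the disc is the tile. Otherwise it is $B'$ or $O'$ and has a black boundary vertex, which has at least two inner edges. If the two boundary sides were distinct edges, $(\ast)$ would give this vertex degree at least $2+2+1=5$. So they are the same edge, the map is $B_3$ or $B_4$, and we are in type 3. ∎

Put $\varepsilon_i=-1$ for $i<d$ and $\varepsilon_i=0$ for $i\ge d$, and let $s_i=\varepsilon_it$. Let $g_k$ count the listed discs of perimeter $k$, rooted at a boundary side, with weight $s_i$ per inner vertex of degree $i$.

A strip with an oriented path has $k$ rootings, and a rooted strip has two orientations of its path. So strips contribute $\frac k2\sum_{i+j=k+4}s_is_j/(1-s_4)$. The discs $O,O',B'$ have $1,1,2$ rootings. Hence
$$\begin{aligned}
g_2&=s_2+\frac{s_3^2+2s_2s_4}{1-s_4}+2s_3s_4^2+s_4^4,\\
g_3&=1+s_3+\frac{3s_3s_4}{1-s_4}+s_4^3,\\
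g_4&=s_4+\frac{2s_4^2}{1-s_4}.
\end{aligned}\tag{4}$$
The table in Section 1 lists exactly $(a,b,c)=(1-g_2,\,g_3,\,g_4)$.

Let $W_k$ count the rooted loopless maps with root face of degree $k$ and inner faces of degrees 2, 3, 4. A map with $v$ vertices has weight $t^{v-1}$, times $g_m$ for each inner face of degree $m$. Thus $W_0=1$, for the one-vertex map, and $W_1=0$.

By Euler's formula, the number of vertices bounds the number of faces of degree at least 3. So if the $g_m$ are regarded as indeterminates, $W_k$ lies in the ring
$$\mathcal A=\mathbb Z[g_3,g_4][[t,g_2]].$$
We may therefore substitute the series (4).

**Proposition 3.** *With the weights (4), $W_2=t(1+L_d)$.*

*Proof.* Give each black vertex of degree $i$ the factor $\varepsilon_i$. For a fixed rooted triangulation, the sum over colourings with white root edge is $\prod_u(1+\varepsilon_{\deg u})$, where $u$ runs over the vertices off the root edge. This is 1 if all of them have degree at least $d$, and 0 otherwise. So $L_d$ is the total weight of the coloured triangulations with white root edge.

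Erase the black vertices and their edges. By Lemma 2, the faces of the remaining graph are open discs of degree 2, 3 or 4. In particular the graph is connected, so it is a rooted loopless map.

Conversely, take any such map and fill each face with a listed disc of the same perimeter. This creates no loop, and it gives a coloured triangulation whose tiles are the chosen discs. Rooted maps have no symmetries, so the fillings of a face of degree $m$ are counted by $g_m$.

Finally, double the root edge and take the new digon as root face. This produces each map counted by $W_2$ exactly once, except the single edge, which has weight $t$. ∎

## 3. Loopless maps with faces of degree at most four

In this section $t,g_2,g_3,g_4$ are indeterminates, with $(a,b,c)=(1-g_2,g_3,g_4)$ and $q=tc$. Define $r,\sigma\in\mathcal A$ by
$$ar=1+2tbr\sigma+3qr(r+t\sigma^2),\qquad \sigma=r^2(b+3q\sigma).\tag{5}$$
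These equations determine $r$ and then $\sigma$, order by order in $t$ and $g_2$.

**Lemma 4.** *We have $W_2=t(r-t\sigma^2-qr^3)$ and $W_3=t^2(br^3-2t\sigma^3)$.*

*Proof.* Deleting the root edge gives, for $k\ge1$,
$$W_k=t\sum_{i+j=k-2}W_iW_j+\sum_{m=2}^4g_m\bigl(W_{k+m-2}-W_{m-1}W_{k-1}\bigr).\tag{6}$$
The first sum covers the case where the root edge is a bridge. Otherwise the root edge cuts a face of degree $m$ out of a root face of degree $k+m-2$, and we must exclude the cases where it would be a loop. These occur exactly when the smaller map consists of two maps joined at that vertex, with root faces of degrees $m-1$ and $k-1$.

Every term on the right of (6) has a factor $t$ or $g_m$. Hence (6) and $W_0=1$ determine all the $W_k$ as formal power series.

It therefore suffices to find a series $w=\sum_{k\ge0}w_ky^{-k-1}$ over $\mathcal A$, with $w_0=1$ and $w_1=0$, and an element $h\in\mathcal A$, such that
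$$(h+ay-by^2-cy^3)\,w-tw^2\quad\text{is a polynomial in }y.\tag{7}$$
Indeed, the coefficient of $y^{-1}$ then gives $h=bw_2+cw_3$, and the coefficient of $y^{-k}$ gives (6). So $w_k=W_k$.

Work over the fraction field of $\mathcal A$. Put $R=tr$, $S=t\sigma$ and
$$y=z^{-1}+S+Rz .$$
The Laurent polynomials in $z$ invariant under $z\mapsto1/(Rz)$ are exactly the polynomials in $y$. By (5), the coefficients of $z,z^2,z^3$ in $ay-by^2-cy^3$ are
$$R\bigl(a-2bS-3c(S^2+R)\bigr)=t,\qquad -R^2(b+3cS)=-tS,\qquad -cR^3=-t^2qr^3 .$$
Set
$$w=z-Sz^2-tqr^3z^3,$$
and let $\bar w$ be its image under $z\mapsto 1/(Rz)$. Choose $h$ to cancel the coefficient of $z^0$ in $ay-by^2-cy^3$. By invariance,
$$h+ay-by^2-cy^3=t(w+\bar w).$$
So the expression in (7) equals $tw\bar w$. This is invariant, hence a polynomial in $y$.

Finally, $z=y^{-1}(1+Sz+Rz^2)$ gives
$$z=y^{-1}+Sy^{-2}+(S^2+R)y^{-3}+(S^3+3RS)y^{-4}+\cdots,$$
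and therefore
$$w=y^{-1}+(R-S^2-tqr^3)\,y^{-3}+S(R-2S^2-3tqr^3)\,y^{-4}+\cdots .$$
Thus $w_0=1$ and $w_1=0$. The next two coefficients are the stated ones, since $\sigma(1-3qr^2)=br^2$. ∎

## 4. Proof of Theorem 1

Substitute the weights (4). Proposition 3 and Lemma 4 give
$$1+L_d=r-t\sigma^2-qr^3.\tag{8}$$
Write $Q(x,D)=(1-3qx^2)(D-\varphi(x))$, where
$$\varphi(x)=2x-ax^2+2qx^3+\frac{tb^2x^4}{1-3qx^2}.$$
Using $\sigma=br^2/(1-3qr^2)$, and then (5) and (8), we get
$$\tfrac12\varphi'(r)=1-ar+3qr^2+2tbr\sigma+3tqr\sigma^2=0,$$
$$\varphi(r)=\varphi(r)-\tfrac r2\varphi'(r)=r-qr^3-t\sigma r^2(b+3q\sigma)=1+L_d .$$
So $r$ is a multiple root of $Q(x,1+L_d)$, and the discriminant vanishes. It remains to read off the equations.

**The cubics.** If $q=0$, then $Q=D-2x+ax^2-px^4$, whose discriminant is
$$-16p\,\bigl(16p^2D^3+8a^2pD^2+(a^4-36ap)D+27p-a^3\bigr).\tag{9}$$
Substituting $(a,p,D)=(1+t,\ t,\ 1+G)$ gives (1). Substituting $(1+t-t^2,\ t(1-t)^2,\ 1+H)$ gives (2).

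**The sextic.** Let $d=5$. We have proved $P(t,K)=0$, and now check the stated properties of $P$. The coefficients of $Q=\sum Q_ix^i$ are
$$(Q_0,\dots,Q_5)=(D,\ -2,\ a-3qD,\ 4q,\ -p-3aq,\ 6q^2).$$
Each monomial of the discriminant $\Delta$ of a quintic is a product of eight coefficients whose indices sum to 20.

* The only possible pole of $Q_i$ is at $t=-1$, of order at most $i/2$. So $(1+t)^{10}\Delta$ is a polynomial.
* Since $Q_5=O(t^4)$, we have $\Delta\equiv Q_4^2\operatorname{disc}(Q_0+\dots+Q_4x^4)\pmod{t^4}$. As $q=O(t^2)$ and $p=t+O(t^2)$, formula (9) gives $\Delta\equiv-16t^3(D-1)\pmod{t^4}$. So $P$ is a polynomial and $P(0,Y)=Y$.
* Only $Q_0$ and $Q_2$ involve $D$. The only possible monomials with six or more such factors are $Q_0Q_2^5Q_5^2$, $Q_2^6Q_4^2$ and $Q_2^6Q_3Q_5$. The last two do not occur, because $\Delta$ vanishes when $Q_0=Q_1=0$. The first has coefficient 108, since $\operatorname{disc}(x^5+\alpha x^2+\beta)=108\alpha^5\beta+3125\beta^4$. So the leading term of $\Delta$ is $-16\cdot3^{10}q^9D^6$, which gives the stated degree and leading coefficient.

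**Uniqueness.** Each of (1), (2), (3) has the form $Y=t\,F(t,Y)$ with $F$ a polynomial. Such an equation has exactly one power series solution. ∎

**Remark.** The proof of (8) works for arbitrary $\varepsilon_2,\varepsilon_3,\varepsilon_4$. It then counts rooted triangulations with weight $1+\varepsilon_i$ for each vertex of degree $i\le4$ off the root edge.

## 5. Constraining every vertex

The first two formulas below are due to Bernardi. The third settles the case he left open.

**Theorem 5.** *We have*
$$G^*=(1-2t)G,\qquad H^*=\frac{1-5t+5t^2-3t^3}{1-t}\,H.$$
*For $d=5$, let $r,\sigma$ be given by (5), and put $J=br^3-2t\sigma^3-1$. Then*
$$K^*=\frac{3(1-6t^3-3t^4+6t^5+2t^6-3t^7)\,K-t(2-t-8t^2+2t^3+7t^4-t^5-4t^6)\,J}{(1-t)(1+t)^2}.$$
*In particular, $K^*$ is algebraic of degree at most 6.*

*Proof.* As in Proposition 3, $L_d^*$ is the total weight of all coloured rooted triangulations, now with no condition on the root edge. Those with white root edge contribute $L_d$.

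Next take the non-closed colourings whose root edge lies inside a tile of perimeter $k$. Marking one of its $k$ sides splits the object into two parts: a disc rooted at a side, with an oriented inner edge, and a filled map counted by $W_k$. A disc with $n$ inner vertices has $3n+k-3$ inner edges. So the contribution is $h_kW_k/t$, where
$$h_k=\frac2k\Bigl(3t\frac{d}{dt}+k-3\Bigr)g_k .$$
If $X$ denotes the contribution of the closed colourings, then
$$L_d^*=L_d+(h_2W_2+h_3W_3+h_4W_4)/t+X.\tag{10}$$

We read $X$ from Lemma 2.

* Type 1 has 3 rootings for each $n\ge2$, and contributes $3s_4^2/(1-s_4)$.
* Type 2, with a path of $n$ edges, has $3n$ rootings. It contributes $3\varepsilon_2^2t/(1-s_4)^2$.
* In type 3 at most one vertex is white. The triangle, the tetrahedron, $B_2$, $B_3$ and $B_4$ have $1,1,3,3,1$ rootings, and $0,4,2,5,6$ choices of a single white vertex.

Thus $X=2t$ for $d=3$, and $X=2t-3t^2$ for $d=4$. For $d=5$,
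$$X=\frac{3t^2}{1+t}+\frac{3t}{(1+t)^2}-t-6t^2+12t^3-5t^4 .$$

To simplify (10), use $W_2=t(1+L_d)$ and the case $k=2$ of (6), namely $aW_2=t+bW_3+cW_4$.

For $d=3$ we have $(h_2,h_3,h_4)=(-2t,0,0)$. For $d=4$ we have $(h_2,h_3,h_4)=(5t^2-2t,-2t,0)$ and $W_3/t=t+aH/(1-t)$. These give the first two formulas.

For $d=5$, Lemma 4 gives $W_3=t^2(1+J)$. Since $a=1+bt+2ct(1+t)$, we get
$$W_4/t=2t(1+t)+(aK-btJ)/c.$$
Differentiating (4) gives
$$h_2=-2t-16t^3+11t^4+\frac{15t^2+6t^3}{(1+t)^2},$$
$$h_3=-2t-6t^3+\frac{12t^2+6t^3}{(1+t)^2},\qquad h_4=-\frac{t(2-3t-2t^2)}{(1+t)^2}.$$
These satisfy $h_2+th_3+2t(1+t)h_4+X=0$. So (10) becomes
$$K^*=(1+h_2+ah_4/c)\,K+t\,(h_3-bh_4/c)\,J,$$
which is the stated formula.

Finally, $\sigma$, $K$ and $J$ lie in $\mathbb Q(t,r)$, and (5) gives the sextic equation
$$(ar-1-3qr^2)(1-3qr^2)^2=pr^3(2-3qr^2).$$
Hence $K^*$ has degree at most 6. ∎

Iterating (5) gives
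$$\begin{aligned}
K&=t^{10}+8t^{11}+45t^{12}+209t^{13}+890t^{14}+\cdots,\\
J&=t^9+12t^{10}+75t^{11}+380t^{12}+1702t^{13}+\cdots,\\
K^*&=t^{10}+6t^{12}+13t^{13}+55t^{14}+\cdots .
\end{aligned}$$
The first line agrees with [1]. The last agrees with the numbers of rootings of the triangulations of minimum degree 5 on 12 to 16 vertices, of which there are $1,0,1,1,3$ up to isomorphism and reflection [5].

## Appendix: the sextic written out

Nothing above depends on this appendix. Put $e=p+3aq$ and $D=1+Y$. The standard formula for the discriminant of a quintic gives $P=t^{-3}(1+t)^{10}\sum_i\Phi_iD^i$, where
$$\begin{aligned}
\Phi_6={}&59049q^9,\\
\Phi_5={}&81q^4(e^3+567q^3e-1215aq^4),\\
\Phi_4={}&9q^2(8e^4-12aqe^3+594q^3e^2-4779aq^4e+7290a^2q^5-27216q^6),\\
\Phi_3={}&16e^5-48aqe^4+(54a^2-2085q)q^2e^3+1134aq^4e^2\\&+(12393a^2+124416q)q^5e-(21870a^2+326592q)aq^6,\\
\Phi_2={}&(8a^2+12q)e^4-(12a^2+243q)aqe^3-(1038a^2+936q)q^3e^2\\&-(729a^2+4752q)aq^4e+(3645a^4+149688a^2q+165888q^2)q^5,\\
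\Phi_1={}&-36ae^4+(a^4+49a^2q+192q^2)e^3+(22a^2+4752q)aq^2e^2\\&-(108a^2-3936q)a^2q^3e-(243a^4+14640a^2q+331776q^2)aq^4,\\
\Phi_0={}&27e^4-(a^2+36q)ae^3-(22a^2+3584q)q^2e^2\\&+(108a^2-3072q)aq^3e+(243a^4+10752a^2q+196608q^2)q^4 .
\end{aligned}$$

The table $P_0,\dots,P_6$ in [1, Appendix A] is the expansion of $P$ in $t$ and $Y$. This can be seen without a term-by-term comparison. At $t=2$ we have $(a,q,e)=(-1,\tfrac43,46)$, and
$$P(2,Y)\equiv5\,(D^6+2D^5+5D^4+5D^3+3D+2)\pmod 7 .$$
This polynomial is irreducible over $\mathbb F_7$, so $P$ is irreducible over $\mathbb Q(t)$. Hence $K$ satisfies only one sextic equation with leading coefficient $3^{10}t^{15}(t+1)(t-1)^9$, and this coefficient is Bernardi's $P_6$. As an independent check, all seven printed polynomials agree exactly at $t=2$ with the coefficients of $P(2,Y)$. For example, both give $P_0(2)=2^{10}\cdot30768095025$.
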